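\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\pos}[2]{\langle #1;#2\rangle}
\newcommand{\Open}{\mathrm{Open}}
\newcommand{\Close}{\mathrm{Close}}
\newcommand{\Sweep}{\mathrm{Sweep}}

\begin{document}

\title{Is Local Search for Low-Degree Spanning Trees Polynomial?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local search of F\"urer and Raghavachari for the minimum-degree spanning tree problem is a textbook approximation algorithm. It exchanges one edge at a time, relieving a vertex of high degree at the expense of two vertices of lower degree. Its running time has been analyzed only after \emph{truncation}, which ignores all vertices whose degree is not close to the maximum. Whether the search itself stops in polynomial time has remained open.

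We prove that it does not. The longest execution on $n$ vertices has $2^{\Theta(\sqrt n)}$ moves, and this remains true when every move must relieve a vertex of the largest possible degree. We also determine the cost of the truncated search. For the usual threshold, the worst-case number of moves is $n^2$ up to polylogarithmic factors, while the textbook bound is $O(n^4)$. Finally, we show that the tree the search is looking for is easy to compute: a locally optimal tree can be found in time $O(mn\,\alpha(m,n)\log n)$. The degrees of the tree we obtain are within one of optimal for all monotone symmetric norms at once.
\end{abstract}

\section{Introduction}

When a spanning tree is used to broadcast in a network, the degree of a vertex measures the work it has to do. Minimizing the maximum degree is NP-hard, since it includes the Hamiltonian path problem. There is, however, an obvious way to improve a given tree. Insert an edge between two vertices of low degree, and break the resulting cycle at a vertex of high degree. F\"urer and Raghavachari~\cite{FR92,FR94} showed that a tree which admits no such move is nearly optimal: its maximum degree is at most $2\Delta^*+\lceil\log_2 n\rceil$, where $\Delta^*$ is the optimum. Such a tree is called \emph{locally optimal}.

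The difficulty is to bound the number of moves. A move may relieve a vertex of degree $6$, load two vertices of degree $4$, and delete an edge whose other end has degree $2$. The degrees $(6,4,4,2)$ then become $(5,5,5,1)$. This is progress in the lexicographic order, but the sum of squares goes up. Each of the two loaded vertices can start further moves, and a move at a low degree can unblock one at a higher degree.

This paper asks how long these chain reactions can last, how much is gained by cutting them short, and whether their end point can be reached in another way.

\subsection{Related works and our contributions}

\emph{The unrestricted search} makes a move whenever one exists. It has been known since 1992 that it terminates, but no polynomial bound was found. Williamson and Shmoys record the question in their textbook~\cite[Section~2.6]{WS}, and it is still presented as unresolved in courses~\cite{Spoerhase}. We know of no earlier superpolynomial lower bound. The input has no weights, so the exponentially large numbers behind most lower bounds for local search are not available.

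\textbf{Our contribution:}
We answer the question in the negative and find the order of the exponent. The longest execution has $2^{\Theta(\sqrt n)}$ moves, even on graphs of treewidth two (Section~\ref{sec:tight}). A natural remedy is to relieve a vertex only when no vertex of larger degree can be relieved. We prove that the worst case is then still $2^{\Theta(\sqrt n)}$ (Section~\ref{sec:largest}). In both lower bounds we choose the initial tree and resolve the choices that the algorithm leaves open, including which edges to exchange. We do not decide whether some other rule for making these choices is always polynomial.

\medskip
\emph{The truncated search} is the standard way around the problem~\cite{FR94,WS}. It relieves only vertices whose degree is within $s=\lceil\log_2 n\rceil$ of the current maximum, which is enough for the approximation guarantee. The potential $\sum_v 3^{d(v)}$ shows that it stops after $O(n^4)$ moves~\cite{WS}.

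\textbf{Our contribution:}
For a window of width $s$, we bound the number of moves by $O(2^s n\log n)$ and show that the base $2$ cannot be lowered. The textbook algorithm therefore makes $O(n^2\log n)$ moves, and it can make $\Omega(n^2/\log^6 n)$. A window of width $\omega(\log n)$ is never polynomial in the worst case (Section~\ref{sec:window}).

\medskip
\emph{Computing a locally optimal tree} is a separate question, since an algorithm need not follow the moves. F\"urer and Raghavachari gave a second algorithm that achieves maximum degree $\Delta^*+1$~\cite{FR92,FR94}. Like the truncated search, it stops once the top degrees are under control, and its output need not be locally optimal.

\textbf{Our contribution:}
We show that their subroutine can be applied to one degree after another without undoing earlier work. This gives a locally optimal tree within their original time bound. The tree also has a global property: for every $j$, the sum of its $j$ largest degrees is within $j$ of the minimum over all spanning trees (Section~\ref{sec:algorithm}).

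\medskip
\textbf{Additional related work:}
Fischer~\cite{Fischer} adapted the local search to minimum-weight spanning trees. Our lower bounds apply to that setting by taking all weights equal. Singh and Lau~\cite{SL} obtained an additive guarantee of one in the weighted case. Faster algorithms for the maximum degree appear in~\cite{DHZ,BFW,BFSW}, and a single $\ell_p$ norm of the degrees is approximated in~\cite{MS,DKL}.

Our upper bound in Section~\ref{sec:tight} counts integer partitions, and our lower bounds nest shifted copies of a sequence of moves. Ducoffe, Mazauric and Chaintreau~\cite{DMC} used both techniques for coalition dynamics in coloring games. Chains of gadgets in which each gadget runs the next one twice are a familiar tool for weighted problems~\cite{MT,Vattani}. The carrier systems defined below resemble congestion games with player-specific constants~\cite{MMMT}.

\section{Local search on spanning trees}
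\label{sec:model}

\paragraph{Moves.}
Let $G$ be a simple connected graph with $n$ vertices and $m$ edges, and let $T$ be a spanning tree. We write $d_T(v)$, or $d(v)$, for the degree of $v$ in $T$, and $\Delta(T)$ for the maximum degree. An edge $uv\notin T$ \emph{improves} a vertex $w$ if $w$ lies on the path of $T$ from $u$ to $v$ and
\[
d(w)\ \ge\ \max\{d(u),d(v)\}+2 .
\]
A \emph{local move at $w$} inserts such an edge and deletes one of the two edges of the path at $w$. The tree is \emph{locally optimal} if no vertex can be improved.

\paragraph{The search.}
We study the following algorithm.

\medskip
\hrule\smallskip
\noindent\textbf{Input:} A connected graph $G$ and a spanning tree $T$.\\
\textbf{Output:} A locally optimal tree of $G$.
\begin{algorithmic}[1]
\WHILE{some vertex can be improved}
\STATE Choose such a vertex $w$ and make a local move at $w$.
\ENDWHILE
\RETURN $T$.
\end{algorithmic}
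\smallskip\hrule
\medskip

An execution is \emph{largest-first} if $w$ always has the largest degree among the vertices that can be improved. The search \emph{with window $s$} considers only vertices with $d(w)\ge\Delta(T)-s$. Any sequence of moves that obeys one of these rules extends to a complete execution, so for lower bounds it suffices to exhibit a long sequence.

\paragraph{Carrier systems.}
All our hard instances consist of small subtrees that can be attached to the rest of the tree in several ways. We describe them in a common language.

A \emph{carrier system} has a set of \emph{hubs} and an ordered list of \emph{carriers}. Each carrier has its own \emph{ports}. Each port $p$ has a \emph{target} $t(p)$, which is a hub or a port of an earlier carrier. The ports of one carrier have distinct targets. The pair $p\,t(p)$ is a \emph{link}. Hubs and ports are called \emph{nodes}, and each node $z$ has a \emph{base} $\beta(z)\in\mathbb Z\cup\{-\infty\}$. Every link has an end of finite base, and a node of base $-\infty$ belongs to only one link.

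A \emph{state} selects one \emph{active} link for each carrier. The \emph{level} of a node is its base plus the number of active links that contain it. The \emph{cost} of a carrier is the larger of the two levels on its active link. A \emph{move} changes the active link of one carrier so that its cost strictly decreases. The cost of the move is the cost of the carrier before it. A carrier is \emph{unhappy} if it has a move, and \emph{content} otherwise.

We write $\pos{F}{t}$ for a port of base $F-1$ with target $t$. Unless this port is itself a target, a carrier that uses it has cost $\max\{F,\text{level of }t\}$. In $\pos{-}{t}$ the port has base $-\infty$. In $\pos{F}{-}$ the target is a new hub of base $-\infty$.

To build a graph from a carrier system, take a path with one vertex per hub, the \emph{backbone}, and join each hub to its own vertex. For each carrier take a path with one vertex per port, its \emph{spine}, and join each port to its own vertex. Add all links as edges. Let $Z$ be the least integer with $Z+\beta(z)\ge3$ for all nodes of finite base, and attach $Z+\beta(z)-1$ leaves to each of these nodes.

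\begin{lemma}
\label{lem:realize}
In every state, deleting the inactive links leaves a spanning tree, in which a node of finite level $\ell$ has degree $Z+\ell$. Moreover:
\begin{itemize}
\item[(a)] A move of cost $c$ is a local move at a vertex of degree $Z+c$.
\item[(b)] If all targets of a carrier are hubs, then its inactive links can improve only the ends of its active link, and only when it is unhappy.
\end{itemize}
\end{lemma}

All proofs are in the appendix.

\section{The unrestricted search: How long can it run?}
\label{sec:unrestricted}

Let $M(n)$ be the largest number of moves in an execution on a graph with at most $n$ vertices. Define $M_{\max}(n)$ in the same way for largest-first executions, and $M_s(n)$ for the search with window $s$. Table~\ref{tab:results} lists our bounds.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Rule & Previously & \multicolumn{2}{c|}{\textbf{This paper}}\\
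\hline
Any move & polynomiality open & $2^{\Theta(\sqrt n)}$ & Theorem~\ref{thm:tight}\\
Largest-first & polynomiality open & $2^{\Theta(\sqrt n)}$ & Theorem~\ref{thm:largest}\\
Window $\lceil\log_2 n\rceil$ & $O(n^4)$~\cite{WS} & $O(n^2\log n)$, $\Omega(n^2/\log^6 n)$ & Theorem~\ref{thm:window}\\
\hline
\end{tabular}
\caption{Worst-case number of local moves.}
\label{tab:results}
\end{table}

\subsection{A tight bound}
\label{sec:tight}

\begin{theorem}
\label{thm:tight}
Let $\varphi=(1+\sqrt5)/2$. Then
\[
\varphi^{\sqrt{n/5}-O(1)}\ \le\ M(n)\ \le\ e^{\pi\sqrt{2n/3}} .
\]
The lower bound is attained on graphs of treewidth two.
\end{theorem}

The upper bound holds because no sorted degree sequence occurs twice. For the lower bound, we build a row of hubs with four carriers each. Raising a hub by two lets its four carriers leave, and lowering it again lets them return. Two of them raise the next hub, and two raise the hub after that. The number of moves then obeys the Fibonacci recurrence.

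\subsection{Giving priority to large degrees}
\label{sec:largest}

The sequence of Theorem~\ref{thm:tight} postpones available moves at high degrees for a very long time. In a largest-first execution, a move can wait only while it is blocked. It has to be unblocked from below, and whatever unblocks it must later be restored from above. We show that this can be arranged.

\begin{theorem}
\label{thm:largest}
$M_{\max}(n)=2^{\Theta(\sqrt n)}$.
\end{theorem}

The rest of this section gives the construction and splits its analysis into claims. We use gadgets $0,1,\dots,L$ of constant size. Each contains a $K\times K$ array of \emph{latches}, which store bits, and at most six \emph{triggers}. A trigger waits for a signal at a low level and then rewrites the whole array. Operating a trigger takes only $O(K)$ bits, so for large $K$ the $K^2$ latches of one gadget can operate all the triggers of the next. We fix the constants
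\[
K=250,\qquad Q=4K+1,\qquad H=Q+1,\qquad D=2Q+2,\qquad b=-D-4,
\]
which we have not tried to optimize. \emph{Levels and costs in gadget $i$ are stated relative to $iD$.}

\paragraph{Latches.}
The latch in row $k$ and column $c$, for $1\le k,c\le K$, has a hub $y_{k,c}$ and two carriers, its \emph{springs}. Each spring has a home port $\pos{-}{y_{k,c}}$. The away port of the first is $\pos{2k}{z}$, where the hub $z$ is the \emph{output} of the latch. The away port of the second is $\pos{2k}{-}$. The latch is \emph{at rest} if exactly one spring is at home and no other carrier uses $y_{k,c}$. The base of $y_{k,c}$ is chosen so that its level is then $2k-1$. A latch at rest is \emph{on} if the first spring is away, and \emph{off} otherwise. Thus it adds one to the level of its output exactly when it is on.

\paragraph{Triggers.}
A trigger has hubs $t_b,t_{b+1},\dots,t_H$ and $x$. We write $h=t_H$. Its carriers are:
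\begin{itemize}
\item A \emph{wire} $w_j$ for each $b<j\le H$. It is \emph{up} at $\pos{-}{t_j}$ and \emph{down} at $\pos{-}{t_{j-1}}$. If $j<H$, it can also be \emph{parked} at $\pos{j+1}{-}$.
\item $Q$ \emph{pushers}, each with home $\pos{-}{h}$ and away port $\pos{H-1}{x}$.
\item $Q$ \emph{locks}, one per pusher, with home $\pos{-}{h}$ and away port $\pos{H+1}{f}$. Here $f$ is the away port of that pusher.
\item One \emph{spare}, with home $\pos{-}{h}$ and away port $\pos{H}{-}$.
\item $2K$ \emph{walkers}, two per column. A walker of column $c$ has home $\pos{-}{x}$ and a port $\pos{2k+1}{y_{k,c}}$ for every row $k$. It can also be \emph{parked} at $\pos{1}{-}$.
\end{itemize}
Locks come last in the list of carriers. The triggers of a gadget form two \emph{banks}. A bank has three triggers, except in gadget $0$, where it has one.

\paragraph{Connections.}
A trigger of gadget $i$ is operated by the following latches, which serve no other trigger.
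\begin{itemize}
\item Gadget $i+1$ has $Q+3$ latches with output $h$, and three latches with output $t_j$ for each $b\le j<H$. In the \emph{arm setting} the former are on and the latter are off. In the \emph{clear setting} it is the reverse.
\item Two more latches have output $t_b$: the \emph{upper hold}, in gadget $i+1$, and the \emph{lower hold}, in gadget $i-1$.
\end{itemize}
A gadget therefore needs at most
\[
6\bigl(Q+3+3(H-b)+2\bigr)=60Q+156=60216\le K^2
\]
latches. Each unused latch has a new hub of base $-\infty$ as its output. The latches that would belong to gadgets $-1$ and $L+1$ are replaced by constants in the bases: the missing holds are always on, and the triggers of gadget $L$ always have the clear setting.

Table~\ref{tab:states} names three configurations of a trigger. Its first row defines the bases of the hubs, and the levels in the other rows follow by counting links. A trigger is \emph{quiet} if it is armed with both holds on, or if it is spent or cleared with at most one hold off.

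\begin{table}[h]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{|l|c|ccccc|cccc|}
\hline
 & setting & wires & pushers & locks & spare & walkers & $t_b$ & $t_j$ & $h$ & $x$\\
\hline
armed & arm & up & home & away & away & home & $b$ & $j$ & $H$ & $0$\\
spent & arm & down & away & home & away & parked & $b+1$ & $j$ & $H-1$ & $2K+1$\\
cleared & clear & parked, $w_H$ up & home & home & home & home & $b+3$ & $j+2$ & $H-2$ & $0$\\
\hline
\end{tabular}
\caption{Configurations of a trigger and the levels of its hubs, for $b<j<H$. The level of $t_b$ is given with both holds on. It is one less when one hold is off.}
\label{tab:states}
\end{table}

Call a sequence of moves \emph{ordered} if each move is made by an unhappy carrier of the largest cost. The first claim says that the gadgets can wait.

\begin{claim}
\label{cl:quiet}
The springs of a latch at rest and the carriers of a quiet trigger are content.
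\end{claim}

The next claim lets gadget $i+1$ restore the triggers of gadget $i$.

\begin{claim}
\label{cl:prepare}
Consider a trigger with at most one hold off. If it is spent and receives the clear setting, it can be brought to the cleared configuration. If it is cleared and receives the arm setting, it can be brought to the armed configuration. Both sequences move only carriers of this trigger, are ordered among these carriers, and use only moves of cost at least $b+2$.
\end{claim}

The third claim is the source of the growth.

\begin{claim}
\label{cl:fire}
Suppose that all latches are at rest, one trigger of gadget $i$ is armed with exactly one hold off, and all other triggers are quiet. Prescribe any values for the latches of gadget $i$. There is an ordered sequence that leaves the trigger spent and these latches at rest with the prescribed values. It moves only carriers of this trigger and springs of gadget $i$.
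\end{claim}

We call this sequence \emph{firing} the trigger. A \emph{run} of gadget $i\ge1$ clears one bank, arms the other, and fires the three armed triggers in turn. Each of the first two firings starts a run of gadget $i-1$, which ends by releasing a hold of the next trigger. The third firing releases a hold in gadget $i+1$. Hence the length of a run at least doubles from each gadget to the next, while the graph has only $O(L^2)$ vertices. Claim~\ref{cl:run} in the appendix states the exact invariant.

\section{The truncated search: What does the window cost?}
\label{sec:window}

A move at degree $j$ raises at most two vertices to degree $j-1$. This suggests that the number of moves can at most double from one degree to the next. Since the edges must form a tree, it is less clear that doubling can be sustained. It can.

\begin{theorem}
\label{thm:window}
There is a constant $C$ such that, for all $s\ge1$ and $n\ge2$,
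\[
\Bigl\lfloor \frac{n}{Cs^6}\Bigr\rfloor\,2^s\ \le\ M_s(n)\ \le\ C\,2^s\,n\log n .
\]
\end{theorem}

Taking $s=\lceil\log_2 n\rceil$ gives the last row of Table~\ref{tab:results}. As $M_s(n)$ is nondecreasing in $s$, the theorem also shows that a window $s=s(n)$ guarantees a polynomial number of moves if and only if $s=O(\log n)$.

\section{Local optima: Can they be found by other means?}
\label{sec:algorithm}

We now compute a tree with a property stronger than local optimality, which is easier to maintain.

\begin{definition}
A set $U$ of vertices is \emph{closed} for $T$ if $T-U$ and $G-U$ have the same connected components. The tree $T$ is \emph{layered} if for every $k\ge2$ there is a closed set $U_k$ with
\[
\{v: d(v)\ge k\}\ \subseteq\ U_k\ \subseteq\ \{v: d(v)\ge k-1\}.
\]
\end{definition}

For $k=\Delta(T)$, such a set is the certificate used by F\"urer and Raghavachari~\cite{FR94}. A layered tree has one for every degree.

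\begin{lemma}
\label{lem:layered}
A layered tree $T$ is locally optimal. Moreover, for every spanning tree $T'$ and every $1\le j\le n$, the sum of the $j$ largest degrees of $T$ exceeds that of $T'$ by at most $j$.
\end{lemma}

In other words, $d_T-\mathbf 1$ is weakly majorized by $d_{T'}$. Weak majorization of nonnegative vectors implies the corresponding inequality for every monotone symmetric norm~\cite{MOA}. So $\|d_T-\mathbf 1\|\le\|d_{T'}\|$ for all these norms at once.

\begin{theorem}
\label{thm:algorithm}
Every connected graph has a layered tree, and one can be computed in time $O(mn\,\alpha(m,n)\log n)$, where $\alpha$ is the inverse Ackermann function. In particular, a locally optimal tree can be computed in polynomial time.
\end{theorem}

The algorithm builds $U_{n-1}\subseteq U_{n-2}\subseteq\cdots\subseteq U_2$ in this order. Once $U_k$ is known, it freezes all tree edges that touch $U_k$. The degrees in $U_k$ then stay at least $k-1$, so no later change can unblock a move at degree $k$. This rules out the signals from below that drive Theorem~\ref{thm:largest}. To build the sets, the algorithm uses some exchanges that are not local moves.

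\section{Appendix}

\subsection{Appendix 1: proofs of Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Without links, the graph consists of one tree containing the hubs and one tree for each carrier. An active link joins each carrier to a hub or to an earlier carrier, so we obtain a spanning tree. A node of finite base has one edge to a spine or to the backbone, its leaves, and its active links. Its degree is thus $Z$ plus its level, which is at least $3$. A node of base $-\infty$ has degree at most $2$, and all remaining vertices have degree at most $3$. Since every link has an end of degree at least $3$, only nodes of finite level can be improved.

(a) Deleting the active link of a carrier cuts off that carrier, possibly with some later ones. Its targets are not cut off. So the active link lies on the tree path between the ends of any other link of the carrier. The two links are disjoint, and the new cost is one more than the larger level on the new link before the move. This is less than $c$ exactly when both of these levels are at most $c-2$. The new link then improves the end of the old link that has level $c$, and we delete the old link.

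(b) Let $p$ be the active port and $p'$ another port. The tree path from $p'$ to $t(p')$ follows the spine to $p$, crosses to $t(p)$, and follows the backbone. Its only interior nodes are $p$ and $t(p)$. By the computation in~(a), one of them is improved only if changing to $p'$ is a move.
\end{proof}

\subsection{Appendix 2: proofs of Section~\ref{sec:unrestricted}}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
\emph{Upper bound.} A move at a vertex of degree $j$ lowers its degree, and every degree that grows ends up at most $j-1$. So the degree sequence, sorted in nonincreasing order, decreases lexicographically. The numbers $d(v)-1$ form an integer partition of $n-2$. An integer $N\ge1$ has fewer than $e^{\pi\sqrt{2N/3}}$ partitions~\cite[Chapter~14]{Apostol}, and the bound follows.

\emph{Lower bound.} Take hubs $y_{-1},y_0,\dots,y_L$. For $1\le i\le L$, \emph{group} $i$ consists of four carriers $c_{i,1},\dots,c_{i,4}$ with home $\pos{-}{y_i}$. The away port of $c_{i,j}$ is
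\[
\pos{2i-j}{y_{i-1}}\ \text{ for } j=1,2,\qquad \pos{2i-j}{y_{i-2}}\ \text{ for } j=3,4 .
\]
A carrier that is away is a \emph{visitor} of its target. Choose the bases so that $y_i$ has level $2i-2$ when all carriers are at home. No hub will have more than two visitors. Hence $y_i$ always has level at most $2i$, and $c_{i,j}$ has cost $2i-j$ when it is away. We use two kinds of moves.
\begin{itemize}
\item If $y_i$ has two visitors, its carriers can leave in the order $j=1,2,3,4$. The cost of $c_{i,j}$ drops from $2i-j+1$ to $2i-j$.
\item If $y_i$ has no visitor, they can return in the order $j=4,3,2,1$. The cost of $c_{i,j}$ drops from $2i-j$ to $2i-j-1$.
\end{itemize}
The following procedures do nothing for $i\le0$. For $i\ge1$:
\begin{itemize}
\item $\Open(i)$: send $c_{i,1},\dots,c_{i,4}$ away, then run $\Open(i-2)$.
\item $\Close(i)$: bring $c_{i,4},c_{i,3}$ home, run $\Close(i-2)$, run $\Open(i-1)$, bring $c_{i,2},c_{i,1}$ home, and run $\Close(i-1)$.
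\end{itemize}
$\Open(i)$ requires that groups $1,\dots,i$ be at home, that $y_i$ have two visitors, and that the hubs of smaller index have none. $\Close(i)$ requires that groups $1,\dots,i$ be where $\Open(i)$ left them, and that no carrier of a higher group visit a hub of index at most $i$. It ends with groups $1,\dots,i$ at home.

These requirements pass to the recursive calls. When $\Open(i-2)$ starts, the only visitors at indices at most $i-2$ are $c_{i,3}$ and $c_{i,4}$. They have left when $\Close(i-2)$ starts, and group $i-1$ has stayed at home. After $\Close(i-2)$, all groups below $i$ are at home, and the only visitors at indices at most $i-1$ are $c_{i,1}$ and $c_{i,2}$. This is what $\Open(i-1)$ needs. These two have left when $\Close(i-1)$ starts. By induction, every step is a move of one of the two kinds above.

Let $N_i$ be the total length of $\Open(i)$ and $\Close(i)$. Then $N_{-1}=N_0=0$ and $N_i=N_{i-1}+N_{i-2}+8$, so $N_i=\Theta(\varphi^i)$. Start with only $c_{L,1}$ and $c_{L,2}$ away. Run $\Open(L-1)$, bring these two home, and run $\Close(L-1)$. By Lemma~\ref{lem:realize}(a), this gives $\Omega(\varphi^L)$ local moves. Each index $i\ge1$ accounts for five nodes with $2i+O(1)$ leaves and for $O(1)$ other vertices. So the graph has $5L^2+O(L)$ vertices.

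Finally, the proof of Lemma~\ref{lem:realize}(a) uses the backbone only to join the hubs by a tree. We may replace it by the path $y_{-1}y_0\cdots y_L$, removing one leaf from each inner hub to keep the degrees. Apart from its leaves, the graph is then a subdivision of the square of a path with some edges repeated. It has treewidth two.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:largest}.}
We first record two bounds. They hold whatever the positions of the springs, and follow from the first row of Table~\ref{tab:states} by counting the further links that can end at each hub. In the first bound we use that at most two walkers are ever at one latch.
\begin{itemize}
\item[(B1)] Every node of a gadget has level at most $H+Q+1=D$.
\item[(B2)] A hub $t_b$ has level at most $b+4=-D$. A wire $w_{b+1}$ that is down or parked has cost at most $-D$, and so does one that is up in an armed trigger.
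\end{itemize}
Consecutive gadgets are shifted by $D$. So in the scale of its own gadget, the output of a latch always has level at most $0$. A spring in row $k$ therefore has cost exactly $2k$ when it is away.

\begin{proof}[Proof of Claim~\ref{cl:quiet}]
In a latch at rest, the springs have costs $2k-1$ and $2k$. Either one would have cost $2k$ after changing its port.

In an armed trigger with both holds on, $w_j$ has cost $j$ and its alternatives cost at least $j$. A pusher has cost $H$. Its lock adds one to its away port, so it would have cost $H$ there too. Locks and the spare have cost at most $H+1$ and would have cost $H+1$ at home. Walkers have cost $0$, and their alternatives cost at least $1$.

In a spent trigger, $w_j$ has cost at most $j$ and its alternatives cost at least $j$. Pushers and locks have cost $H-1$, and the spare has cost $H$. All their alternatives cost at least $H$. Walkers have cost $1$, and their alternatives cost at least $3$.

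In a cleared trigger, a parked wire $w_j$ has cost $j+1$ and its alternatives cost at least $j+2$, even with one hold off. The carriers at $h$ have cost $H-2$, and their alternatives cost at least $H-1$. Walkers are as in an armed trigger.
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:prepare}]
\emph{Clearing.} The new setting raises each $t_j$ with $j<H$ by three, and lowers $h$ to $H-Q-4$. Now $w_j$ has cost $j+2$, except that $w_{b+1}$ may have cost $b+4$. The spare has cost $H$, the pushers have cost $H-1$, and the walkers have cost $1$. Move each of these carriers once, in order of nonincreasing cost, to its position in the cleared configuration.

Each carrier keeps its cost until its turn. A wire $w_j$ that parks gets cost $j+1$. The level of $h$ only rises, and ends at $H-2$. The pushers leave $x$ before the walkers return, so a returning walker gets cost at most $0$. All steps are therefore moves, of cost at least $b+3$.

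The levels of the hubs $t_j$ with $j<H$ only fall to their cleared values. So the comparisons made for a cleared trigger in Claim~\ref{cl:quiet} show that the locks, and all carriers that have already moved, stay content. The sequence is ordered.

\emph{Arming.} The new setting puts $h$ at level $H+Q+1$, and $t_j$ at level $j-1$ for $b<j<H$. Send the locks away one by one. Their costs drop from $H+Q+1,\dots,H+2$ to $H+1$. Then send the spare away, from cost $H+1$ to $H$. Before each of these moves, $h$ has the largest level in the trigger, so they are ordered.

Now $h$ has level $H$. As in an armed trigger, all carriers other than wires are content. Move $w_j$ up for $j=H-1,H-2,\dots,b+1$. Its cost drops from $j+1\ge b+2$ to $j$. Just before this move, the wires of index at least $j+2$ see the same levels as in an armed trigger and are content. All other wires have cost at most $j+1$. So these moves are ordered too.
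\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:fire}]
The sequence has three parts. The first two change no level outside the trigger, so all carriers outside it stay content by Claim~\ref{cl:quiet}.

\emph{Part 1: the signal climbs.} The hub $t_b$ has level $b-1$. Move $w_j$ down for $j=b+1,\dots,H$. Before this move $t_{j-1}$ has level $j-2$, so the cost of $w_j$ drops from $j$ to $j-1$. The move puts $t_{j-1}$ back at level $j-1$ and lowers $t_j$ to $j-1$. At each step the moving wire is the only unhappy carrier. At the end $h$ has level $H-1$.

\emph{Part 2: the pushers leave.} Repeat the following two moves for each pusher.
\begin{itemize}
\item Its lock returns home, from cost $H+1$ to $H$. This raises $h$ to level $H$.
\item The pusher, now unlocked, goes away, from cost $H$ to $H-1$. This lowers $h$ to $H-1$ again.
\end{itemize}
The second move is valid because $x$ never exceeds level $Q=H-1$. The first move has the largest cost in the trigger. Before the second, the only carriers of cost above $H$ are the locks that are still away, and they are content because $h$ has level $H$. So the moves are ordered. Afterwards $x$ has level $Q$. The wires, pushers, locks and spare have the positions and costs of a spent trigger, and remain content from now on.

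\emph{Part 3: the walkers descend.} Move all $2K$ walkers to row $K$. Their costs drop from $Q,Q-1,\dots,2K+2$ to $2K+1$. Meanwhile, every unhappy carrier that is not at $x$ has cost at most $2K+1$, so these moves are ordered.

Now treat the rows $k=K,K-1,\dots,1$ in turn. When row $k$ starts, each of its hubs has two walkers and level $2k+1$, and the other rows are at rest. Complete each of the following steps in all columns before starting the next.
\begin{enumerate}
\item The spring that is at home goes away, from cost $2k+1$ to $2k$.
\item The two walkers move to row $k-1$, or park if $k=1$. Their costs drop from $2k+1$ to $2k-1$, since a hub of row $k-1$ rises from $2k-3$ to $2k-1$.
\item The hub of row $k$ now has level $2k-2$, and both springs are away. One of them returns, from cost $2k$ to $2k-1$. We choose the one that gives the latch its prescribed value.
\end{enumerate}
The only unhappy carriers of gadget $i$ are these walkers and the springs of rows $k$ and $k-1$. Their costs are at most $2k+1$ in steps 1 and 2, and at most $2k$ in step 3.

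It remains to consider the other gadgets. Their latches are at rest, so their springs are content. The outputs of gadget $i$ affect only triggers of gadget $i-1$ and wires $w_{b+1}$ of gadget $i+1$. By (B1) and (B2), these carriers have cost at most $0$ in the scale of gadget $i$. Every move of Part~3 has cost at least $2$. The whole sequence is therefore ordered, and it leaves the trigger spent.
\end{proof}

We now assemble the firings. Between firings all latches are at rest. A gadget is \emph{idle} if one bank is spent, the other is cleared, and all lower holds of the cleared bank are on. We use Claim~\ref{cl:fire} in two ways.
\begin{itemize}
\item A \emph{call} to an idle gadget $i$ is a firing in gadget $i+1$ that exchanges the settings of the two banks of gadget $i$. It turns off the upper hold of the first trigger of the bank that was cleared. It leaves every other hold located in gadget $i+1$ on.
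\item Let $\tau$ be the second or third trigger of a bank of gadget $i+1$. A \emph{return} to $\tau$ is a firing in gadget $i$ that keeps the settings of gadget $i-1$, if there is one. It turns off the lower hold of $\tau$, and leaves every other hold located in gadget $i$ on.
\end{itemize}
Only first triggers lose their upper hold, and only second and third triggers lose their lower hold. So no trigger ever has both holds off. In particular, the triggers of an idle gadget are quiet.

\begin{claim}
\label{cl:run}
Let $0\le i<L$. Suppose that gadgets $0,\dots,i$ were idle, that a call to gadget $i$ has just ended, and that all triggers of higher gadgets are quiet. Let $\tau$ be a second or third trigger of gadget $i+1$. There is an ordered sequence of at least $2^i$ moves in gadgets $0,\dots,i$ that ends with a return to $\tau$ and leaves these gadgets idle.
\end{claim}

\begin{proof}
We use induction on $i$. By Claim~\ref{cl:quiet}, all unhappy carriers belong to triggers of gadget $i$. Apply Claim~\ref{cl:prepare} to clear the spent bank and arm the cleared bank. The sequences for different triggers do not interact. We interleave them by always advancing one whose next move has the largest cost. A trigger that has finished is quiet, except for the first trigger of the armed bank. There the only unhappy carrier is $w_{b+1}$, of cost $b+1$. All moves of the sequences cost at least $b+2$, so the interleaving is ordered.

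Now the first trigger of the armed bank has one hold off. The other triggers of that bank have both holds on: the upper ones because of the call, and the lower ones because the gadget was idle. So Claim~\ref{cl:fire} applies to the first trigger. If $i=0$, fire it as a return to $\tau$. Gadget $0$ is then idle, and we are done.

If $i\ge1$, fire it as a call to gadget $i-1$. All triggers of gadgets $i,\dots,L$ are then quiet. Apply the induction hypothesis with a return to the second trigger of the armed bank. That trigger is now the only one that is not quiet. Fire it as another call to gadget $i-1$, and apply the induction hypothesis with a return to the third trigger. Fire the third trigger as a return to $\tau$.

We have made at least $2\cdot2^{i-1}$ moves. In gadget $i$, one bank is spent and the other is cleared. The only lower hold of its triggers that is off belongs to the third trigger of the spent bank, so gadget $i$ is idle. The last firing changes no setting and no lower hold of a trigger in gadgets $0,\dots,i-1$, so these are still idle.
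\end{proof}

To finish the proof of Theorem~\ref{thm:largest}, make gadgets $0,\dots,L-1$ idle and all triggers of gadget $L$ cleared, with all holds on. Then set the latches of gadget $L$ as a call to gadget $L-1$ would leave them. From this initial state, Claim~\ref{cl:run} gives an ordered sequence of at least $2^{L-1}$ moves.

We check that the corresponding local moves are largest-first. By Lemma~\ref{lem:realize}(a), it suffices to show that every vertex that can be improved is an end of the active link of an unhappy carrier. Lemma~\ref{lem:realize}(b) gives this for the links of all carriers except locks. For a lock there are two cases.
\begin{itemize}
\item \emph{The lock is away.} In our sequence its pusher is then always at home. The tree path of the inactive link runs from the home port of the lock, over its active link, and through the pusher to $h$. The only interior nodes of finite level are the ends of the active link of the lock.
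\item \emph{The lock is at home.} Its inactive link has an end of level $H$. The only interior nodes of finite level on the tree path are $h$ and, if the pusher is away, $x$. The hub $x$ has level at most $H-1$, so this link does not improve it.
\end{itemize}
In both cases only an end of the active link of the lock can be improved, and then the lock is unhappy.

The system has $O(L)$ nodes, and their finite bases lie between $-O(1)$ and $O(L)$. So the graph has $O(L^2)$ vertices, and $M_{\max}(n)=2^{\Omega(\sqrt n)}$. The upper bound follows from Theorem~\ref{thm:tight}. \qed

\subsection{Appendix 3: proofs of Section~\ref{sec:window}}

\begin{proof}[Proof of Theorem~\ref{thm:window}]
\emph{Upper bound.} The maximum degree never increases. Consider the moves made while it equals $k$, and let $r=\max\{k-s,1\}$. Put $\omega_j=2^{j-r+1}-1$ for $j\ge r$ and $\omega_j=0$ for $j<r$, and define
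\[
\Psi=\sum_v\sum_{j\le d(v)}\omega_j .
\]
A move at degree $j\ge r$ lowers $\Psi$ by at least $\omega_j-2\omega_{j-1}=1$. At most $2n/r$ vertices have degree at least $r$, and each contributes less than $2^{k-r+2}$. Summing over $k$, the number of moves is at most
\[
\sum_{k\le s}2n\,2^{k+1}+\sum_{r=1}^{n}\frac{2n}{r}\,2^{s+2}=O(2^s n\log n).
\]

\emph{Lower bound.} Take hubs $y_1,\dots,y_{s+1}$. Let $g_1=1$ and $g_{i+1}=g_i+i$. For $1\le i\le s+1$, \emph{group} $i$ has $g_i$ carriers with home $\pos{-}{y_i}$. Each of them has a port $\pos{r}{y_r}$ for every $1\le r<i$, and a port $\pos{0}{-}$. We call these positions \emph{station} $r$ and station $0$. Choose the bases so that every $y_i$ has level $-1$ when all carriers are at home. The level of $y_r$ will never exceed $r$, so a carrier at station $r$ has cost $r$.

We first describe how to \emph{fill} station $i\ge1$. Suppose that groups $1,\dots,i$ are at home and stations $1,\dots,i$ are empty. Let $g_{i+1}$ carriers, each of cost at least $i+1$, arrive at station $i$ one at a time. The first $i$ of them raise $y_i$ to level $i-1$. Each of the other $g_i$ raises it to level $i$. Before the next arrival, we send one carrier of group $i$, which now has cost $i$, from home to station $i-1$. These $g_i$ departures fill station $i-1$ recursively. Station $0$ accepts any number of carriers. At the end, group $r$ is at station $r-1$ for all $1\le r\le i$.

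The procedure $\Sweep(j)$ starts with group $r$ at station $r-1$ for all $1\le r\le j$, and no other carrier at stations $1,\dots,j-1$. It ends with group $j$ at station $0$ and all lower groups at home. It performs the following steps for $i=j-1,j-2,\dots,1$. At the start of round $i$, exactly $g_{i+1}$ carriers of group $j$ are at station $i$, and group $r$ is at station $r-1$ for all $r\le i$.
\begin{enumerate}
\item Run $\Sweep(i)$. Now the groups below $i$ are at home and stations $1,\dots,i-1$ are empty.
\item Use $g_i$ of the carriers at station $i$ to fill station $i-1$, and send the others to station $0$.
\item Bring group $i$ home from station $0$. Since station $i$ is empty, these costs drop from $0$ to at most $-1$.
\end{enumerate}
Step 2 establishes the condition for the next round. If $R_j$ is the length of $\Sweep(j)$, then $R_1=0$ and $R_j\ge\sum_{i<j}(R_i+2)$. Hence $R_j\ge2^j-2$, and $\Sweep(s+1)$ makes at least $2^s$ moves.

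All levels stay at most $s$, and every move has cost at least $0$. By Lemma~\ref{lem:realize}(a), the local moves lie in the window. There are $O(s^4)$ nodes, and their finite bases are $O(s^2)$ in absolute value. So the graph has at most $Cs^6$ vertices for a suitable $C$. Finally, take $\lfloor n/(Cs^6)\rfloor$ disjoint copies of the carrier system and run them one after another.
\end{proof}

\subsection{Appendix 4: proofs of Section~\ref{sec:algorithm}}

\begin{proof}[Proof of Lemma~\ref{lem:layered}]
Suppose that $uv$ improves a vertex $w$ of degree $k$. Then $w\in U_k$ and $u,v\notin U_k$. Since $U_k$ is closed, $u$ and $v$ lie in one component of $T-U_k$. Their tree path thus avoids $w$, a contradiction.

Now fix an integer $t\ge0$ and let $U=U_{t+2}$. As $U$ is closed, $T-U$ is a largest forest in $G-U$. So $T'$ has at least as many edges touching $U$ as $T$ has. At most $|U|$ edges of $T$ have both ends in $U$, and therefore
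\[
\sum_{v\in U}(d_T(v)-1)\ \le\ \sum_{v\in U}d_{T'}(v).
\]
The quantity $d_T(v)-1-t$ is nonnegative on $U$ and nonpositive outside $U$. Writing $a_+=\max\{a,0\}$, we get
\[
\sum_v(d_T(v)-1-t)_+=\sum_{v\in U}(d_T(v)-1-t)\le\sum_{v\in U}(d_{T'}(v)-t)\le\sum_v(d_{T'}(v)-t)_+ .
\]
Take for $t$ the $j$-th largest degree of $T'$, and add $jt$ to both sides. The right side becomes the sum of the $j$ largest degrees of $T'$. The left side becomes at least the sum of the $j$ largest values of $d_T(v)-1$.
\end{proof}

The next lemma is the improvement step of F\"urer and Raghavachari~\cite{FR92,FR94}, run outside a frozen set. We include the proof because the frozen edges count towards the degrees.

\begin{lemma}
\label{lem:phase}
Let $U$ be closed for $T$, and suppose that all vertices outside $U$ have degree at most $k$. In time $O(m\,\alpha(m,n))$ we can find one of the following.
\begin{itemize}
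\item[(i)] A closed set $U'\supseteq U$ such that the vertices of $U'\setminus U$ have degree at least $k-1$, and the vertices outside $U'$ have degree at most $k-1$.
\item[(ii)] A spanning tree with the same edges touching $U$, in which all vertices outside $U$ have degree at most $k$, and fewer of them have degree $k$ than in $T$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with $S=\{v\notin U:d(v)\ge k-1\}$. Call the components of $T-(U\cup S)$ \emph{pieces}. We will remove only vertices of degree $k-1$ from $S$, and we leave $T$ unchanged until the end. We maintain the following invariant.
\begin{quote}
For every piece $A$ and every $z\in A$, we can replace $T[A]$ by a spanning tree of $G[A]$ so that, in the resulting spanning tree of $G$, the vertex $z$ has degree at most $k-2$ and all vertices of $A$ have degree at most $k-1$.
\end{quote}
Call this replacement \emph{freeing} $z$. Initially it requires no change.

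If no edge of $G$ joins two pieces, then $U'=U\cup S$ satisfies (i). Otherwise let $uv$ join two pieces, and let $P$ be its tree path. It avoids $U$, which is closed, so it meets $S$. For $z\in P\cap S$, consider the following operation: free $u$, free $v$, insert $uv$, and delete an edge of $P$ at $z$. The two replacements take place in disjoint pieces. The deleted edge lies in neither piece, so it still separates $u$ from $v$ after them. The result is therefore a spanning tree. The degree of $z$ drops, all degrees in the two pieces are at most $k-1$, and no other degree grows.

If some $z\in P\cap S$ has degree $k$, this operation gives (ii). If not, remove $P\cap S$ from $S$. This merges $P$ and some old pieces into one new piece. A vertex of an old piece is freed as before, and a vertex removed from $S$ is freed by the operation above. So the invariant holds, and we continue with a smaller set $S$.

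For the running time, root $T$ and keep the pieces in a union--find structure, together with their top vertices. Examine each edge once, after both of its ends are outside $U\cup S$. Find $P\cap S$ by climbing alternately from $u$ and $v$, crossing each piece in one step. This takes a number of steps proportional to the number of pieces and vertices of $S$ on $P$. These are then merged, unless we stop, so there are $O(n)$ steps in total. When $z$ leaves $S$, record $uv$ and an edge of $P$ at $z$. In case (ii), these records are unwound in $O(n)$ time, since the two recursive calls always act on disjoint pieces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Start from any spanning tree, and put $U_k=\emptyset$ for $k\ge n$. We run stages $k=n-1,n-2,\dots,2$. At the start of stage $k$, the set $U_{k+1}$ is closed, its vertices have degree at least $k$, and all other vertices have degree at most $k$. Apply Lemma~\ref{lem:phase} with $U=U_{k+1}$, replacing the tree whenever outcome (ii) occurs. When outcome (i) occurs, put $U_k=U'$. This establishes the condition for stage $k-1$.

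We check that a replacement in stage $k$ preserves the properties of every earlier set $U_j$, $j>k$. Since $U_j\subseteq U_{k+1}$, the edges touching $U_j$ are unchanged. The forest $T-U_j$ keeps its number of edges, so it still has as many components as $G-U_j$, and $U_j$ stays closed. The degrees in $U_{k+1}$ are unchanged, and all other degrees stay at most $k\le j-1$. So both inclusions required of $U_j$ still hold. The final tree is therefore layered.

A tree has at most $2n/k$ vertices of degree $k$, so stage $k$ uses Lemma~\ref{lem:phase} at most $1+2n/k$ times. The total over all stages is $O(n\log n)$, which gives the running time. The tree is locally optimal by Lemma~\ref{lem:layered}.
\end{proof}

\end{document}
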